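\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, mathrsfs, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
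\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Bimeromorphic automorphisms of compact complex threefolds]{Jordan properties for groups of bimeromorphic automorphisms of compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex threefold with $H^1(X,\OO_X)=0$, not necessarily K\"ahler. We prove that every finite group of bimeromorphic automorphisms of $X$ has a normal nilpotent subgroup of index bounded in terms of $X$. If moreover $\chi(X,\OO_X)\neq0$, for instance if $X$ has no nonzero holomorphic $3$-forms, then the group of bimeromorphic automorphisms of $X$ is Jordan. We also prove the Jordan property for all threefolds of algebraic dimension zero for which a bimeromorphic analogue of the Euler number is nonzero.
\end{abstract}

\maketitle

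\section{Introduction}

A group is called Jordan if its finite subgroups contain normal abelian subgroups of bounded index. The name was introduced by Popov \cite{Pop11} and refers to Jordan's theorem on $\GL_n(\CC)$. Replacing ``abelian'' by ``nilpotent'' gives the notion of a nilpotently Jordan group.

Both properties are well studied for birational automorphism groups of projective varieties. Serre \cite{Ser09} showed that $\Bir(\PP^2)$ is Jordan. By the work of Prokhorov and Shramov \cite{PS14, PS16}, combined with Birkar's theorem \cite{Bir21}, the group $\Bir(X)$ is Jordan whenever the irregularity $q(X)=\dim H^1(X,\OO_X)$ vanishes. Zarhin \cite{Zar14} found that the Jordan property fails for the product of $\PP^1$ and an elliptic curve. Nevertheless, Guld \cite{Gul20} proved that $\Bir(X)$ is always nilpotently Jordan.

One would like to know how much of this remains true for the group $\Bim(X)$ of bimeromorphic automorphisms of a compact complex manifold; see the survey \cite{LMZ25}. For surfaces the answer is given in \cite{PS21a}. Uniruled K\"ahler threefolds are treated in \cite{PS20}. The following theorem was proved for $q(X)>0$ by Prokhorov and Shramov \cite{PS21b} and in general by Golota.

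\begin{theorem}[{\cite[Theorem 1.2]{Gol23}}]
If $X$ is a non-uniruled compact K\"ahler threefold, then $\Bim(X)$ is Jordan.
\end{theorem}

The proof uses minimal models and the action on K\"ahler classes. Neither tool is available for general compact complex threefolds, and there is no classification to take their place. Loginov \cite{Log22} obtained the Jordan property for threefolds of positive Kodaira dimension by means of the Iitaka fibration. Csik\'os, Pyber and Szab\'o \cite{CPS22} proved that homeomorphism groups of compact manifolds are nilpotently Jordan. Their theorem applies to $\Aut(X)$ but not to $\Bim(X)$: each finite subgroup of $\Bim(X)$ acts holomorphically on its own model of $X$, and there is no bound on the Betti numbers of these models.

In this paper we treat the case of irregularity zero with no K\"ahler assumption. A threefold is a connected compact complex manifold of dimension $3$. The results apply to irreducible singular spaces after resolving singularities.

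\begin{theorem}\label{Main}
Let $X$ be a compact complex threefold with $q(X)=0$. Then $\Bim(X)$ is nilpotently Jordan. If in addition $\chi(X,\OO_X)\neq0$, then $\Bim(X)$ is Jordan.
\end{theorem}

\begin{corollary}\label{MainCor}
The group $\Bim(X)$ is Jordan for every compact complex threefold with $q(X)=p_g(X)=0$. In particular, it is Jordan if $q(X)=0$ and $\kappa(X)=-\infty$.
\end{corollary}

This extends the theorem of Prokhorov and Shramov on rationally connected threefolds beyond the K\"ahler case. For example, it applies to the twistor space of any compact anti-self-dual $4$-manifold with $b_1=0$ (see \cite{ES93} for the cohomology of twistor spaces).

The main case is that of algebraic dimension $a(X)=0$. Such a threefold has only finitely many prime divisors \cite{Kra75}. If $E_1,\dots,E_m$ are their resolutions and $e$ denotes the Euler number, then
\[
\epsilon(X)=e(X)-2\sum_{i=1}^m\chi(E_i,\OO_{E_i})
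\]
is a bimeromorphic invariant. Our second result needs no assumption on $q(X)$. It is a bimeromorphic counterpart of Mundet i Riera's theorem on manifolds of nonzero Euler number \cite{MiR19}.

\begin{theorem}\label{Main2}
Let $X$ be a compact complex threefold with $a(X)=0$ and $\epsilon(X)\neq0$. Then $\Bim(X)$ is Jordan.
\end{theorem}

When $a(X)=0$, the unbounded part of the cohomology of a model comes from its divisors. We remove this part equivariantly and obtain a complex of bounded size. The usual Smith theory does not bound the number of fixed components in terms of this complex. Instead we show that, if a cyclic group permutes the fixed components of a $p$-group with long orbits, then certain multiplicities in Tate cohomology are periodic with a short period. This periodicity is incompatible with $q(X)=0$. The reduction to extensions of cyclic groups by $p$-groups is taken from \cite{CPS22} and relies on the classification of finite simple groups. The cases that we leave open are listed in Remark \ref{Open}.

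\section{Generalities on the Jordan property}

\begin{definition}
A group $\Gamma$ is {\em Jordan} (respectively, {\em nilpotently Jordan}) if there is a number $J$ such that every finite subgroup of $\Gamma$ has a normal abelian (respectively, nilpotent) subgroup of index at most $J$. In the first case we call $J$ a {\em Jordan constant} for $\Gamma$.
\end{definition}

We use Minkowski's theorem in the following form. If $L$ is a finitely generated abelian group, then the orders of finite subgroups of $\Aut(L)$ are bounded in terms of the rank of $L$ and the order of its torsion subgroup.

The {\em rank} of a finite group is the least $r$ such that all its subgroups are generated by $r$ elements. We write $\Phi(P)$ for the Frattini subgroup of a $p$-group $P$. The only property of special $p$-groups that we need is that their Frattini subgroups are elementary abelian.

\begin{theorem}[{\cite[Lemma 3.1 and Theorem 1.7]{CPS22}}]\label{CPS}
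The rank of a finite group is bounded in terms of the largest rank of its elementary abelian subgroups. If $G$ is a finite group of rank $r$ and $T>0$, then one of the following holds.
\begin{itemize}
\item The group $G$ has a normal nilpotent subgroup of index bounded in terms of $r$ and $T$.
\item The group $G$ contains $P\rtimes\langle c\rangle$, where $P$ is a special $p$-group of order at most $p^{2r}$, the order of $c$ is prime to $p$, and the image of $c$ in $\Aut(P)$ has order at least $T$.
\end{itemize}
\end{theorem}

\begin{definition}
An {\em irreducible pair} in $\Gamma$ at a prime $p$ consists of a nontrivial finite $p$-subgroup $P$ and an element $c$ of finite order prime to $p$ which normalizes $P$, centralizes $\Phi(P)$ and acts irreducibly on $V=P/\Phi(P)$. We put $k=\overline{\mathbb F}_p$ and denote by $\lambda$ an eigenvalue of $c$ on $V\otimes k$.
\end{definition}

\begin{lemma}\label{Pairs}
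Let $(P,c)$ be an irreducible pair.
\begin{enumerate}
\item If $c^m$ acts trivially on a nontrivial quotient of $P$, for example if it fixes a nontrivial character $P\to\CC^*$, then $\lambda^m=1$. If $\lambda^m=1$, then $c^m$ centralizes $P$.
\item If $P$ is abelian and $\lambda\neq1$, then $P=V$.
\item If there is a homomorphism from $P\rtimes\langle c^m\rangle$ to a group with Jordan constant $J<p$ which is nontrivial on $P$, then $\lambda^{mJ!}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All eigenvalues of $c$ are Galois conjugate, and a proper subgroup of $P$ has proper image in $V$. An automorphism of $P$ of order prime to $p$ which is trivial on $V$ is trivial. This gives (1). In (2), the $p$-th power map is an equivariant surjection from the nontrivial irreducible module $V$ to the trivial module $P^p/P^{p^2}$, so $P^p=1$. In (3), the images of $P$ and $c^{mJ!}$ lie in one abelian subgroup, and we apply (1).
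\end{proof}

\begin{proposition}\label{Criterion}
A group $\Gamma$ is nilpotently Jordan if it satisfies the following two conditions.
\begin{enumerate}
\item[(R)] The ranks of finite elementary abelian subgroups of $\Gamma$ are bounded.
\item[(W)] The order of $\lambda$ is bounded uniformly over all irreducible pairs in $\Gamma$ at all sufficiently large primes.
\end{enumerate}
\end{proposition}

\begin{proof}
We have to bound the order of $c$ in $\Aut(P)$ for the subgroups $P\rtimes\langle c\rangle$ in Theorem \ref{CPS}. Since $|P|\leqslant p^{2r}$, we may assume that $p$ is large. Let $N$ be a common multiple of the orders in (W). By Maschke's theorem and Lemma \ref{Pairs}(1), the element $c'=c^N$ centralizes the elementary abelian group $\Phi(P)$.

For each irreducible $c'$-submodule $V'\subset P/\Phi(P)$ choose a minimal $c'$-invariant subgroup $P'\subset P$ with image $V'$. By minimality and Maschke's theorem we have $P'/\Phi(P')\simeq V'$. Since $\Phi(P')\subset\Phi(P)$, the pair $(P',c')$ is irreducible. The subgroups $P'$ generate $P$, so $c^{N^2}$ centralizes $P$.
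\end{proof}

Let $X$ be a connected compact complex manifold. A {\em model} of $X$ is a compact manifold bimeromorphic to it. Every finite subgroup $G\subset\Bim(X)$ acts holomorphically on some model $Y\to X$, which we call a {\em $G$-model}. To obtain one, take an equivariant resolution of the image of the meromorphic map $x\mapsto(gx)_{g\in G}$ to $X^{|G|}$. When $X$ is fixed, {\em bounded} means bounded in terms of $X$, and a {\em large} prime is one exceeding a constant that depends only on $X$.

\section{Fixed points of $p$-groups}

For projective varieties, statements close to the next one are due to Haution \cite{Hau19, Hau26} and to Koll\'ar and Zhuang \cite{KZ24}. We give a proof for complex spaces. The $p$-adic valuation is denoted by $v$.

\begin{proposition}\label{Fixed}
For every $n$ there is a positive integer $N_n$ with the following property. Let a finite $p$-group $H$ act on a compact complex space $Z$ of dimension at most $n$, and suppose that every orbit has at least $p^m$ points. Then for every equivariant coherent sheaf $F$ we have
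\[
v(\chi(Z,F))\geqslant \frac{m}{(n+1)!}-v(N_n).
\]
\end{proposition}

\begin{proof}
We can take $N_0=1$. Let $n>0$, and let $\beta=m/n!-v(N_{n-1})$ be the bound in smaller dimensions. Filter $F$ by powers of the nilradical and take an equivariant resolution on which each quotient becomes locally free modulo torsion. This changes $\chi$ by Euler characteristics of equivariant sheaves of smaller dimension. So we may assume that $Z$ is smooth of pure dimension $n$ and $F$ is a vector bundle.

Let $Z_0$ be a component of $Z$, and let $K\subset H$ be the subgroup acting trivially on it. For an irreducible representation $\rho$ of $K$, let $H_1$ be the stabilizer of $(Z_0,\rho)$. Put
\[
\bar H=H_1/K,\qquad p^s=[H:H_1],\qquad F_\rho=\mathrm{Hom}_K(\rho,F|_{Z_0}).
\]
Then $\chi(Z,F)$ is a sum of terms $p^s\dim\rho\cdot\chi(Z_0,F_\rho)$. The group $\bar H$ acts faithfully on $Z_0$, and $p^s|\bar H|\geqslant p^m$. Call a virtual $\bar H$-equivariant sheaf on $Z_0$ {\em negligible} if it is an integral combination of sheaves of smaller dimension. Inducing to $H$, we see that $s+v(\chi)\geqslant\beta$ for negligible classes.

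We first show that there is an integer $N'$, depending only on $n$, such that
\begin{equation}\label{Untwisted}
s+v(\chi(Z_0,U))\geqslant\beta-v(N')
\end{equation}
for every $\bar H$-equivariant vector bundle $U$. Generically, $U$ is the pullback of its invariant direct image on $Z_0/\bar H$. After replacing $Z_0$ by a higher model and changing $U$ by a negligible class, we may therefore assume that $U=\pi^*U'$. Here $\pi\colon Z_0\to Z'$ is the natural morphism to a resolution of $Z_0/\bar H$, and $U'$ is a vector bundle.

The maps $\bigwedge^i d\pi$ are generically isomorphisms. Hence the ideal $\mathfrak a$ generated by the classes $\bigwedge^iT_{Z_0}-\pi^*\bigwedge^iT_{Z'}$ in the ring of equivariant vector bundles consists of negligible classes. It contains the Adams operations $\psi^j\Theta$ of $\Theta=T_{Z_0}-\pi^*T_{Z'}$. Each $\ch_i(\Theta)$ is a universal rational combination of the classes $\ch(\psi^j\Theta)$ with $1\leqslant j\leqslant n$. Thus $\pi^*\td(Z')=\td(Z_0)(1+\ch(\theta)/N')$ for some $\theta\in\mathfrak a$ and a universal $N'$. The Riemann--Roch theorem gives
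\[
|\bar H|\cdot\chi(Z',U')=\chi(Z_0,U)+\chi(Z_0,U\otimes\theta)/N',
\]
and \eqref{Untwisted} follows.

The bundle $F_\rho$ is $\bar H$-equivariant up to a multiplier in $H^2(\bar H,\CC^*)$, say of order $l$. Its cohomology groups are projective representations with this multiplier, so $l$ divides $\chi(F_\rho)$. The function $f(j)=\chi(\psi^jF_\rho)$ is a polynomial of degree at most $n$. If $l$ divides $j$, then $\psi^jF_\rho$ is a virtual $\bar H$-equivariant bundle. By Lagrange interpolation, $n!\,l^nf(1)$ is an integral combination of $f(0),f(l),\dots,f(nl)$. Therefore
\[
s+v(\chi(F_\rho))\geqslant\max\{v(l),\ \beta-v(n!N')-nv(l)\}\geqslant\frac{\beta-v(n!N')}{n+1}.
\]
It remains to put $N_n=n!\,N'N_{n-1}$.
\end{proof}

\begin{corollary}\label{Nilp}
Let $X$ be a connected compact complex manifold of dimension $n$ with $\chi(X,\OO_X)\neq0$. Then every finite nilpotent subgroup of $\Bim(X)$ has an abelian subgroup of bounded index and of rank at most $n$.
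\end{corollary}

\begin{proof}
Let $H\subset\Bim(X)$ be a finite $p$-group and let $Y$ be an $H$-model. Apply Proposition \ref{Fixed} to $\OO_Y$. A subgroup of bounded index in $H$ fixes a point and so embeds into $\GL_n(\CC)$. If $p$ is large, then $H$ itself embeds, and it is abelian because $p>n$. For the finitely many remaining primes we use Jordan's theorem. A finite nilpotent group is the product of its Sylow subgroups, so the result follows.
\end{proof}

\section{Equivariant complexes}

For a $G$-space $M$ we regard the cochain complex $\RG(M)$ as an object of the derived category of $G$-modules. Recall that a manifold with a smooth action of a finite group has an equivariant triangulation. The proof of the first lemma follows Browder \cite{Bro83}.

\begin{lemma}\label{Rank}
Let $A=(\ZZ/p)^r$ act faithfully and holomorphically on a connected complex manifold $M$ of dimension at most $3$. Let $\RG(M,\ZZ)\to S$ be an $A$-equivariant morphism which is an isomorphism on $H^0$. Suppose that the cohomology of $S$ lies in degrees $0,\dots,6$ and that $p^3$ annihilates $H_j(A,H^j(S))$ for $j\geqslant1$. Then $r\leqslant39$.
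\end{lemma}

\begin{proof}
Consider the map $\ZZ/p^r=\hat H^0(A,\ZZ)\to\hat H^0(A,S)$ of Tate cohomology groups. Its kernel is a quotient of $\hat H^{-1}(A,\tau_{\geqslant1}S)$. Since $\hat H^{-j-1}=H_j$ for $j\geqslant 1$, the kernel is annihilated by $p^{18}$.

Stabilizers of points of $M$ embed into $\GL_3(\CC)$, so they have order at most $p^3$. Hence $p^3$ annihilates the Tate cohomology of each of the seven modules of simplicial cochains of $M$. The map factors through $\hat H^0(A,\RG(M,\ZZ))$, so its image is annihilated by $p^{21}$.
\end{proof}

To verify the hypothesis we shall use that $p$ annihilates $H_j(A,L)$ for $j\geqslant1$ if $L$ is a trivial module or a permutation module.

For the rest of this section, let $(P,c)$ be an irreducible pair at a prime $p>40$. Let $\mathfrak m$ be the augmentation ideal of the group algebra $k[V]$. Choose an eigenvector $\xi\in\mathfrak m\setminus\mathfrak m^2$ of $c$ with eigenvalue $\lambda$, and put
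\[
\Lambda=k[\xi]\simeq k[t]/(t^p).
\]
This is the group algebra of a shifted cyclic subgroup in the sense of Carlson \cite{Car83}. Let $V'\subsetneq V$ be a subgroup. The image of $\xi$ in $\mathfrak m/\mathfrak m^2=V\otimes k$ does not lie in $V'\otimes k$, because $\bigcap_ic^iV'=0$. Thus $\xi$ maps to a coordinate of the truncated polynomial algebra $k[V/V']$. Consequently,
\begin{equation}\label{Free}
k[V/V'] \text{ is a free $\Lambda$-module for every proper subgroup } V'\subset V.
\end{equation}

The next lemma is a variant of the eigenvalue argument for free actions in \cite{CPS22}.

\begin{lemma}\label{NoFixed}
Let an infinite cyclic group $\langle\varphi\rangle$ act on $P$ so that $\varphi$ acts as $c^n$. Let $S$ be a complex of $k[P\rtimes\langle\varphi\rangle]$-modules with finite-dimensional cohomology in nonnegative degrees, on which $\varphi$ acts unipotently. Suppose that there are a connected $P$-CW complex $Z$ of dimension at most $6$ with $Z^P=\emptyset$ and a $P$-equivariant morphism $\RG(Z,k)\to S$ which is an isomorphism on $H^0$. Then the order of $\nu=\lambda^n$ is bounded in terms of $r=\dim V$.
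\end{lemma}

\begin{proof}
Write $\Phi=\Phi(P)$. The algebra $\Ext^*_\Lambda(k,k)$ has basis $y^a$, $xy^a$, $a\geqslant0$, where $\deg x=1$ and $\deg y=2$. The eigenvalues of $\varphi$ on $x$ and $y$ are $\nu^{-1}$ and $\nu^{-p}$. Consider the $\varphi$-equivariant spectral sequence
\[
E_2^{i,j}=\Ext^i_\Lambda(k,H^j(\Phi,S))\Longrightarrow\Ext_\Lambda^{i+j}(k,\RG(\Phi,S)).
\]
The unit $k\to\RG(\Phi,S)$ factors through the cellular cochain complex of $Z/\Phi$. A proper subgroup of $P$ has proper image in $V$, so $V$ has no fixed points on $Z/\Phi$. By \eqref{Free}, this cochain complex consists of injective $\Lambda$-modules in degrees at most $6$. Therefore $y^4\in E_2^{8,0}$ is hit by a differential from $E^{7-j,j}$ for some $1\leqslant j\leqslant7$.

Since $\varphi$ centralizes $\Phi$, it acts unipotently on $H^j(\Phi,S)$. We compare eigenvalues. If $j$ is odd, then $\nu^{pm}=1$ for some $1\leqslant m\leqslant4$, and so $\nu^m=1$. If $j$ is even, then $\nu^{pm}=\nu$ for some $2\leqslant m\leqslant4$. Since $\nu^{p^r}=\nu$, this gives $\nu=\nu^{(pm)^r}=\nu^{m^r}$.
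\end{proof}

When $P$ has fixed points, we need a version of Tate cohomology in which the class $x$ does not appear. Let $C$ be a subgroup of $\langle c\rangle$. The algebra $\Lambda\rtimes C$ is self-injective. By \cite{Ric89}, its stable category of finite-dimensional modules is the quotient of the bounded derived category by the perfect complexes. As $|C|$ is prime to $p$, a module is projective if and only if it is $\Lambda$-free.

The {\em width} of a module is the maximum of $\min\{s,p-s\}$ over the sizes $s$ of the Jordan blocks of $\xi$. It is the least $w$ such that $\xi^w$ is zero as a stable endomorphism over $\Lambda$. Hence width is subadditive in exact triangles, and it is invariant under shifts. We call an object of the stable category {\em narrow} if its width is less than $p/4$.

\begin{lemma}\label{Tate}
There are functors $T^d$, $d\in\ZZ$, from narrow objects to finite-dimensional $k[C]$-modules with the following properties.
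\begin{enumerate}
\item An exact triangle of narrow objects induces a long exact sequence. It is $2$-periodic as a sequence of vector spaces.
\item Let $\mu$ be the restriction to $C$ of the character $c\mapsto\lambda^{-p}$. If $M$ is a bounded complex on which $\xi$ acts by zero, then
\[
T^d(M)\simeq\bigoplus_{j\in\ZZ}H^{d-2j}(M)\otimes\mu^j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a module $M$ put $h(M)=\ker\xi^{(p-1)/2}/\im\xi^{(p+1)/2}$. This functor vanishes on projective modules and is half exact on short exact sequences. So it is a cohomological functor on the stable category.

The Jordan blocks of a narrow module are either short, of size less than $p/4$, or long, of size greater than $3p/4$. A $\Lambda$-linear map from a short block to a long one takes values in $\im\xi^{(p+1)/2}$. A map from a long block to a short one vanishes on $\ker\xi^{(p-1)/2}$, because this kernel is the image of $\xi^i$ for some $i>p/4$. Both kinds of maps therefore induce zero on $h$.

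It follows that the splitting $h=h^+\oplus h^-$ into the contributions of short and long blocks is independent of the block decomposition, is preserved by $C$, and is functorial. Set $T^d(M)=h^+(M[d])$. The sequence in (1) is a direct summand of an exact sequence. It is periodic because the shift $[2]$ is isomorphic to the identity over $\Lambda$.

A complex as in (2) is a sum of shifts of characters of $C$. The object $k[1]$ is a block of size $p-1$, and $k[2]\simeq\mu$. This proves (2).
\end{proof}

\section{Threefolds of algebraic dimension zero}

In this section $X$ is a threefold with $a(X)=0$. For a model $Y$ of $X$, let $I$ be the finite set of its prime divisors, and let $\tilde E=\coprod_{i\in I}E_i$ be the disjoint union of their resolutions. Consider the Gysin and restriction maps
\[
\gamma_j\colon H^{j-2}(\tilde E,\ZZ)\to H^j(Y,\ZZ)\quad(j=2,3),\qquad
\delta\colon H^4(Y,\ZZ)\to H^4(\tilde E,\ZZ)=\ZZ^I.
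\]
They do not depend on the chosen resolutions. By the {\em basic groups} of $Y$ we mean the following ten groups: the kernels and cokernels of $\gamma_2$, $\gamma_3$ and $\delta$, and the groups $H^j(Y,\ZZ)$ for $j=0,1,5,6$.

\begin{lemma}\label{Basic}
The isomorphism types of the basic groups, the number $\epsilon(Y)$, and the number and bimeromorphic types of the non-ruled prime divisors do not depend on the model $Y$.
\end{lemma}

\begin{proof}
By weak factorization for compact complex manifolds \cite[Theorem 0.3.1]{AKMW02}, it suffices to consider the blow-up $\sigma\colon Y'\to Y$ of a point or a smooth curve. Its exceptional divisor $F$ is ruled, and $e(Y')-e(Y)=2\chi(F,\OO_F)$. The groups $H^j$ with $j=0,1,5,6$ do not change.

For $j=2,3$ the blow-up formula gives an exact sequence
\[
0\to H^{j-2}(F,\ZZ)\to H^j(Y',\ZZ)\xrightarrow{\sigma_*}H^j(Y,\ZZ)\to0.
\]
The map $\sigma_*$ is compatible with the Gysin maps from the other divisors. By the snake lemma, the kernel and cokernel of $\gamma_j$ do not change.

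By Poincar\'e duality, $\delta$ is the intersection map $H_2(Y,\ZZ)\to\mathrm{Hom}(\mathrm{Div}(Y),\ZZ)$. The maps for $Y'$ and $Y$ are related by two surjections, namely $\sigma_*$ and the transpose of $\sigma^*$. The kernel of $\sigma_*$ is generated by a curve $\ell$ with $\ell\cdot F=-1$, so it maps isomorphically to the kernel of the second surjection. We apply the snake lemma again.
\end{proof}

\begin{construction}\label{Small}
Let $G\subset\Bim(X)$ be finite and let $Y$ be a $G$-model. After equivariant blow-ups, we may assume that all its prime divisors are smooth. Then $G$ acts on $\tilde E$. Define $S$ by the equivariant exact triangle
\[
(\tau_{\leqslant1}\RG(\tilde E,\ZZ))[-2]\to\RG(Y,\ZZ)\to S,
\]
where the first arrow is induced by the Gysin morphism. The first term has cohomology only in degrees $2$ and $3$. So the composition $\RG(Y,\ZZ)\to\RG(\tilde E,\ZZ)\to\ZZ^I[-4]$ factors through $S$. Define $\bar S$ by the exact triangle
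\begin{equation}\label{Tri1}
\bar S\to S\to\ZZ^I[-4].
\end{equation}
The long exact sequences show that $H^j(\bar S)$ has a filtration with the following quotients:
\begin{equation}\label{Table}
\begin{array}{c|c|c|c|c|c|c}
j=0&j=1&j=2&j=3&j=4&j=5&j=6\\ \hline
H^0(Y)&H^1(Y)&\coker\gamma_2&\coker\gamma_3&\ker\delta&\coker\delta&H^6(Y)\\
&\ker\gamma_2&\ker\gamma_3&&&H^5(Y)&
\end{array}
\end{equation}
Moreover, $H^j(S)=H^j(\bar S)$ for $j\leqslant3$ and $H^j(S)=H^j(Y,\ZZ)$ for $j\geqslant4$.
\end{construction}

\begin{lemma}\label{RZero}
The group $\Bim(X)$ satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Let $A\subset\Bim(X)$ be a finite elementary abelian $p$-group, and apply Construction \ref{Small} to it. By Lemma \ref{Basic} and Minkowski's theorem, we may pass to a subgroup of bounded index and assume that $A$ acts trivially on the basic groups. For $j\neq4$, the module $H^j(S)$ is an extension of two trivial modules. The exact sequences
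\[
0\to\ker\delta\to H^4(S)\to\im\delta\to0,\qquad0\to\im\delta\to\ZZ^I\to\coker\delta\to0
\]
show that $p^3$ annihilates $H_4(A,H^4(S))$. So Lemma \ref{Rank} applies.
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{WZero}
If $q(X)=0$ or $\epsilon(X)\neq0$, then $\Bim(X)$ satisfies {\rm(W)}.
\end{proposition}

\begin{proof}
Let $(P,c)$ be an irreducible pair at a large prime $p$, with $\lambda\neq1$. Apply Construction \ref{Small} to $G=P\rtimes\langle c\rangle$. By Lemma \ref{Basic} and Minkowski's theorem, there is a bounded $n\geqslant1$ such that $P$ and $C=\langle c^n\rangle$ act trivially on the basic groups and preserve each non-ruled divisor. It suffices to bound the order $o$ of $\lambda^n$. This is also the order of the character $\mu$ of $C$.

From now on all complexes are taken with coefficients in $k$. The basic groups have no $p$-torsion. So $\bar S$ is an iterated extension of ten trivial $k[P\rtimes C]$-modules, placed in the degrees shown in \eqref{Table}.

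\smallskip
{\em Step 1. Reduction to the case where all divisors are ruled.}
Suppose that $E_i$ is not ruled. Then $\Bim(E_i)$ is Jordan by \cite[Theorem 1.7]{PS21a}, and its Jordan constant is bounded by Lemma \ref{Basic}. If $P$ acts nontrivially on $E_i$, then $o$ is bounded by Lemma \ref{Pairs}(3). Otherwise $P$ acts on the normal bundle of $E_i$ by a nontrivial character fixed by $C$, and $o=1$ by Lemma \ref{Pairs}(1).

So we assume that all $E_i$ are ruled. Write $I=I_0\sqcup I_1$, where $I_0$ indexes the rational surfaces. Let $\alpha\colon\tilde E\to W=\coprod W_i$ be the union of the Albanese fibrations. Here $W_i$ is a point for $i\in I_0$ and a smooth curve for $i\in I_1$. The map $\alpha$ is $G$-equivariant and induces isomorphisms on $H^0$ and $H^1$. Thus $\tau_{\leqslant1}\RG(\tilde E)$ is the fibre of $\RG(W)\to H^2(W)[-2]=k^{I_1}[-2]$. The definition of $S$ now gives an exact triangle
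\begin{equation}\label{Tri2}
\RG(W)[-2]\to\RG(Y)\oplus k^{I_1}[-4]\to S.
\end{equation}

\smallskip
{\em Step 2. The case $Y^P=\emptyset$.}
Every scheme-theoretic fibre of $\alpha$ has $\chi(\OO)=1$. By Proposition \ref{Fixed}, a $P$-invariant fibre would contain a fixed point. Hence $W^P=\emptyset$ as well.

Let $Z$ be the double mapping cylinder of $Y\leftarrow\tilde E\to W$. It has the equivariant homotopy type of a connected $P$-CW complex of dimension $6$ without fixed points. The composition $\RG(Z)\to\RG(Y)\to S\to k^I[-4]$ factors through $\RG(W)$, whose cohomology lies in degrees at most $2$. So this composition is zero, and we obtain a morphism $\RG(Z)\to\bar S$ which is an isomorphism on $H^0$. The dimension of $V$ is bounded by Lemma \ref{RZero} and Theorem \ref{CPS}. Lemma \ref{NoFixed} now bounds $o$.

In what follows we assume that $Y^P\neq\emptyset$. Then $P$ embeds into $\GL_3(\CC)$, so it is abelian. By Lemma \ref{Pairs}(2) we have $P=V$.

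\smallskip
{\em Step 3. There is a bounded $N\geqslant1$ such that $\mu^N$ is trivial on the stabilizer in $C$ of any connected component of $Y^P$ or $W^P$.}
We use parts (1) and (3) of Lemma \ref{Pairs}. Suppose that $g\in C$ preserves a component of $Y^P$. Then $g$ permutes the three characters of $P$ on the tangent space along that component, and they are not all trivial. So $g^6$ fixes a nontrivial character.

Suppose that $g$ preserves a component of $W^P$, contained in $W_i$. Then $P$ and $g$ act on $E_i$, and there are four cases.
\begin{itemize}
\item If $P$ acts trivially on $E_i$, then $g$ fixes the normal character.
\item If $P$ acts nontrivially on $E_i$ and $E_i$ is rational, then we use the Jordan property of $\Bir(\PP^2)$.
\item If $W_i$ is a curve on which $P$ acts nontrivially, then the component is a point, and $g$ fixes the tangent character at this point.
\item In the remaining case $P$ acts nontrivially on the general fibre $\PP^1$ of $E_i\to W_i$. It has two fixed points there. The unordered pair of their tangent characters does not depend on the fibre, so $g^2$ fixes both characters.
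\end{itemize}

\smallskip
{\em Step 4. Periodicity.}
By \eqref{Free}, the restriction maps
\[
\RG(Y)\to\RG(Y^P),\qquad\RG(W)\to\RG(W^P),\qquad k^{I_j}\to k^{I_j^P}\quad(j=0,1)
\]
are isomorphisms in the stable category of $\Lambda\rtimes C$. Hence these objects have width at most $1$, and $S$ has width at most $2$. The complex $\bar S$ and the partial extensions from which it is built have width at most $10$. All of them are narrow. Put $t^d(M)=\dim T^d(M)^C$ and
\[
u^d=t^d(\RG(Y))-t^d(\RG(W)[-2])-t^d(k^{I_0}[-4]).
\]
Note that $I_0^P$ is a set of components of $W^P$. By Step 3, each of the $C$-modules $H^j(Y^P,k)$, $H^j(W^P,k)$ and $k^{I_0^P}$ is a sum of modules induced from subgroups of $\ker\mu^N$. Such a module does not change when tensored with $\mu^N$. By Lemma \ref{Tate}(2),
\begin{equation}\label{Period}
u^{d+2N}=u^d\quad\text{for all }d.
\end{equation}

Let $d$ be an even number with $t^{d-1}(\bar S)=t^{d+1}(\bar S)=0$. The functors $T^j$ with odd $j$ vanish on $k^{I_0}[-4]$ and $k^{I_1}[-4]$. So \eqref{Tri1} gives
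\[
t^{d\pm1}(S)=0,\qquad t^d(S)=t^d(\bar S)+t^d(k^I[-4]).
\]
The long exact sequence of \eqref{Tri2} then gives
\[
t^d(S)=t^d(k^{I_1}[-4])+(t^d-t^{d+1})(\RG(Y))-(t^d-t^{d+1})(\RG(W)[-2]).
\]
Comparing the two expressions, we obtain for such $d$ the equality
\begin{equation}\label{Count}
t^d(\bar S)=u^d-u^{d+1}.
\end{equation}

\smallskip
{\em Step 5. The case $q(X)=0$.}
The exponential sequence shows that $H^1(Y,\ZZ)=0$ and that $\mathrm{Pic}(Y)$ embeds into $H^2(Y,\ZZ)$. A divisor in $\ker\gamma_2$ is therefore principal, and it is zero because $a(Y)=0$. Thus the column $j=1$ of \eqref{Table} vanishes.

By Lemma \ref{Tate}(2), a trivial module placed in degree $j$ has $t^d=0$ unless $d\equiv j\pmod{2o}$. Suppose that $o\geqslant4N+4$. Then
\[
t^d(\bar S)=0\quad\text{for }d=-1,\ 1,\ 8N-1,\ 8N,\ 8N+1.
\]
Also, $t^{-1}$ and $t^0$ vanish on $\tau_{\geqslant2}\bar S$, so $t^0(\bar S)=t^0(k)=1$. By \eqref{Count} and \eqref{Period},
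\[
1=u^0-u^1=u^{8N}-u^{8N+1}=0.
\]
This contradiction shows that $o<4N+4$.

\smallskip
{\em Step 6. The case $\epsilon(X)\neq0$.}
The number $\dim T^0-\dim T^1$ is additive in exact triangles of narrow objects. On a shifted trivial module it equals the Euler characteristic. By \eqref{Table}, its value on $\bar S$ is therefore the Euler characteristic of $\bar S$, which is $e(Y)-e(W)-|I_0|=\epsilon(X)$. Computing the same value from \eqref{Tri1} and \eqref{Tri2}, we get
\[
\epsilon(X)=e(Y^P)-e(W^P)-|I_0^P|.
\]
By Step 3, the length of each $C$-orbit of components of $Y^P$ or $W^P$ is divisible by the order of $\mu^N$. Hence $o$ divides $N\epsilon(X)$.
\end{proof}

\section{Algebraic reductions}

\begin{proposition}\label{Fibred}
Let $X$ be a threefold with $q(X)=0$ and $a(X)\in\{1,2\}$. Then $\Bim(X)$ satisfies {\rm(R)} and {\rm(W)}.
\end{proposition}

\begin{proof}
We may assume that the algebraic reduction $f\colon X\to B$ is holomorphic with connected fibres and that $B$ is smooth and projective. There is a homomorphism $\Bim(X)\to\Bir(B)$. The Leray spectral sequence gives $q(B)=0$, and so $\chi(B,\OO_B)>0$. The group $\Bir(B)$ is Jordan by \cite{Pop11}, and it satisfies (R) by Corollary \ref{Nilp}. Hence it suffices to prove (R) for groups acting trivially on $B$. By Lemma \ref{Pairs}(3), it suffices to prove (W) for pairs $(P,c)$ with $\lambda\neq1$ such that $P$ acts trivially on $B$.

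\smallskip
{\em The case $a(X)=2$.}
The general fibre $F$ of $f$ is an elliptic curve \cite[Theorem 12.4]{Uen75}. A finite group acting trivially on $B$ acts faithfully on $F$, which gives (R). For $p>3$ the group $P$ acts on $F$ by translations. By Lemma \ref{Pairs}(2), it embeds into $H_1(F,\ZZ/p)$.

Let $B^0\subset B$ be the Zariski open set over which $f$ is smooth. Let $\mathcal H$ be the local system on $B^0$ with fibre $H_1(F,\ZZ)$, and put $L=H^0(B^0,\mathcal H)$. Since $H^1(B^0,\mathcal H)$ is finitely generated, we have $H^0(B^0,\mathcal H/p)=L/pL$ for large $p$. These groups of sections do not change when $B^0$ is replaced by a dense Zariski open subset. So $c$ acts on $L$, and $P$ embeds equivariantly into $L/pL$. The lattice $L$ has rank at most $2$, and $c$ has finite order. Therefore $\lambda^{12}=1$.

\smallskip
{\em The case $a(X)=1$.}
Now $B=\PP^1$. Let $Y\to X$ be a $G$-model for a finite group $G$. By \cite{FF79}, only finitely many prime divisors on a compact complex manifold are not contained in the polar set of any meromorphic function. So the prime divisors dominating $B$ form a divisor $D$ on $X$ and a $G$-invariant divisor $E$ on $Y$. We may assume that $E$ has simple normal crossings.

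For general $t\in B$ we construct a smooth surface $M_t$ from the fibre $Y_t$. We contract every connected component of $E_t=E\cap Y_t$ that can be contracted to a smooth point, and we remove the other components. The curve $E_t$ is the union of the preimage of $D_t$ and the exceptional locus of $Y_t\to X_t$. So the same construction applied to $(X_t,D_t)$ gives the same surface. For general $t$, the pair $(X_t,D_t)$ has a fixed topological type, and $M_t$ is obtained from $X_t\setminus D_t$ by adding points at some of its ends. Hence the rank and the order of the torsion of $H^*(M_t,\ZZ)$ are bounded. The kernel of the action of $G$ on $B$ acts faithfully on $M_t$. Minkowski's theorem and Lemma \ref{Rank}, with $S=\RG(M_t,\ZZ)$, give (R).

Now let $G=P\rtimes\langle c\rangle$. Choose a coordinate on $B$ in which $c(t)=e^{i\theta}t$. Over a small punctured disc around $0$, all fibres are general in the above sense, and $Y$ and the strata of $E$ are smooth over the base. Contractibility to a smooth point depends only on the genera and the intersection matrix of the curves. Locally over this disc the contractions can be performed simultaneously \cite{FN72}. So the surfaces $M_t$ form a smooth family with a fibrewise action of $P$.

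Lift the angular vector field on a small circle around $0$ to a $G$-invariant vector field tangent to the strata of $E$, and let $\psi_s$ be its flow. For $t$ on this circle, $\varphi=\psi_{-\theta}\circ c$ is a diffeomorphism of the pair $(Y_t,E_t)$. It induces a homeomorphism of $M_t$, and it acts on $P$ by conjugation in the same way as $c$.

Suppose that $M_t^P=\emptyset$. Some positive power of $\varphi$ is a power of the monodromy around $0$. By the monodromy theorem \cite{Cle69}, applied to $Y$ and to the strata of $E$, the eigenvalues of $\varphi$ on the cohomology of $Y_t$ and $E_t$ are roots of unity. The same then holds for the compactly supported cohomology of $Y_t\setminus E_t$ and of $M_t$, and by duality for $H^*(M_t,\CC)$. These roots of unity have bounded degree over $\mathbb Q$. So a bounded power $\varphi^n$ acts unipotently on $H^*(M_t,k)$ when $p$ is large. Lemma \ref{NoFixed}, applied to $\varphi^n$ and $S=\RG(M_t,k)$, bounds the order of $\lambda$.

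Suppose that $M_t^P\neq\emptyset$. Then $P$ embeds into $\GL_2(\CC)$ and is abelian. By the Smith inequality, $M_t^P$ has at most $\dim H^*(M_t,\mathbb F_p)$ components. Hence the set of characters of $P$ occurring in the tangent spaces at fixed points has bounded cardinality. This set is constant along the flow, so it is invariant under $c$. It contains a nontrivial character, which is therefore fixed by a bounded power of $c$. We conclude by Lemma \ref{Pairs}(1).
\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem \ref{Main}]
If $a(X)=3$, then $X$ has a projective model of irregularity zero. In this case $\Bim(X)$ is Jordan by \cite[Theorem 1.8]{PS14} and \cite{Bir21}. If $a(X)\leqslant2$, then conditions (R) and (W) hold by Lemma \ref{RZero} and Propositions \ref{WZero} and \ref{Fibred}. Thus $\Bim(X)$ is nilpotently Jordan by Proposition \ref{Criterion}.

If $\chi(X,\OO_X)\neq0$, then Corollary \ref{Nilp} shows that every finite subgroup has an abelian subgroup of bounded index. The intersection of its conjugates is a normal abelian subgroup of bounded index.
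\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
By Serre duality, $\chi(X,\OO_X)=1+\dim H^2(X,\OO_X)>0$. So Theorem \ref{Main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By Lemma \ref{RZero} and Propositions \ref{WZero} and \ref{Criterion}, the group $\Bim(X)$ is nilpotently Jordan. Let $H\subset\Bim(X)$ be a finite $p$-group, and let $Y$ be an $H$-model as in Construction \ref{Small}. The Fr\"olicher spectral sequence gives
\[
\epsilon(X)=\sum_{j=0}^3(-1)^j\chi(Y,\Omega_Y^j)-2\chi(\tilde E,\OO_{\tilde E}).
\]
If all $H$-orbits on $Y$ have at least $p^m$ points, then the same is true on $\tilde E$. Proposition \ref{Fixed} then gives $m\leqslant24\,v(N_3\epsilon(X))$. So a subgroup of bounded index in $H$ has a fixed point, and $H$ itself has one if $p$ is large. As in Corollary \ref{Nilp}, finite nilpotent subgroups of $\Bim(X)$ have abelian subgroups of bounded index. Hence $\Bim(X)$ is Jordan.
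\end{proof}

\begin{remark}\label{Open}
We do not settle the problem for all compact complex threefolds. If $q(X)=\chi(X,\OO_X)=0$, then Theorem \ref{Main} gives only the nilpotent Jordan property, with no bound on the nilpotency class. For $a(X)=q(X)=0$ we have $p_g(X)\leqslant1$, so our results leave the Jordan property undecided only when $p_g(X)=1$, $H^2(X,\OO_X)=0$ and $\epsilon(X)=0$. If $q(X)>0$, then $H^1(\bar S)$ may be nonzero, and Step 5 in the proof of Proposition \ref{WZero} gives no contradiction. We do not know whether $\Bim(X)$ is nilpotently Jordan for every compact complex threefold.
\end{remark}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW02}
D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk. Torification and factorization of birational maps. {\em J. Amer. Math. Soc.} 15 (2002), 531--572.

\bibitem[Bir21]{Bir21}
C. Birkar. Singularities of linear systems and boundedness of Fano varieties. {\em Ann. of Math.} 193 (2021), 347--405.

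\bibitem[Bro83]{Bro83}
W. Browder. Cohomology and group actions. {\em Invent. Math.} 71 (1983), 599--607.

\bibitem[Car83]{Car83}
J. F. Carlson. The varieties and the cohomology ring of a module. {\em J. Algebra} 85 (1983), 104--143.

\bibitem[Cle69]{Cle69}
C. H. Clemens. Picard--Lefschetz theorem for families of nonsingular algebraic varieties acquiring ordinary singularities. {\em Trans. Amer. Math. Soc.} 136 (1969), 93--108.

\bibitem[CPS22]{CPS22}
B. Csik\'os, L. Pyber and E. Szab\'o. Finite subgroups of the homeomorphism group of a compact topological manifold are almost nilpotent. arXiv:2204.13375.

\bibitem[ES93]{ES93}
M. Eastwood and M. Singer. The Fr\"ohlicher spectral sequence on a twistor space. {\em J. Differential Geom.} 38 (1993), 653--669.

\bibitem[FF79]{FF79}
G. Fischer and O. Forster. Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen. {\em J. Reine Angew. Math.} 306 (1979), 88--93.

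\bibitem[FN72]{FN72}
A. Fujiki and S. Nakano. Supplement to ``On the inverse of monoidal transformation''. {\em Publ. Res. Inst. Math. Sci.} 7 (1971/72), 637--644.

\bibitem[Gol23]{Gol23}
A. Golota. Jordan property for groups of bimeromorphic automorphisms of compact K\"ahler threefolds. {\em Sb. Math.} 214 (2023), 28--38. arXiv:2112.02673.

\bibitem[Gul20]{Gul20}
A. Guld. Finite subgroups of the birational automorphism group are `almost' nilpotent of class at most two. arXiv:2004.11715.

\bibitem[Hau19]{Hau19}
O. Haution. Fixed point theorems involving numerical invariants. {\em Compos. Math.} 155 (2019), 260--288.

\bibitem[Hau26]{Hau26}
O. Haution. Essential $p$-dimension and Chern numbers. arXiv:2608.08877.

\bibitem[KZ24]{KZ24}
J. Koll\'ar and Z. Zhuang. Essential dimension of isogenies. arXiv:2402.15362.

\bibitem[Kra75]{Kra75}
V. A. Krasnov. Compact complex manifolds without meromorphic functions. {\em Math. Notes} 17 (1975), 69--71.

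\bibitem[Log22]{Log22}
K. Loginov. Jordan property for groups of bimeromorphic self-maps of complex manifolds with large Kodaira dimension. arXiv:2209.12032.

\bibitem[LMZ25]{LMZ25}
Y. Luo, S. Meng and D.-Q. Zhang. Jordan property for automorphism groups of compact varieties. {\em EMS Surv. Math. Sci.} (2025). arXiv:2502.16956.

\bibitem[MiR19]{MiR19}
I. Mundet i Riera. Finite group actions on homology spheres and manifolds with nonzero Euler characteristic. {\em J. Topol.} 12 (2019), 744--758.

\bibitem[Pop11]{Pop11}
V. L. Popov. On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties. In {\em Affine algebraic geometry}, CRM Proc. Lecture Notes 54, 289--311, 2011.

\bibitem[PS14]{PS14}
Yu. Prokhorov and C. Shramov. Jordan property for groups of birational selfmaps. {\em Compos. Math.} 150 (2014), 2054--2072.

\bibitem[PS16]{PS16}
Yu. Prokhorov and C. Shramov. Jordan property for Cremona groups. {\em Amer. J. Math.} 138 (2016), 403--418.

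\bibitem[PS20]{PS20}
Yu. Prokhorov and C. Shramov. Finite groups of bimeromorphic selfmaps of uniruled K\"ahler threefolds. {\em Izv. Ross. Akad. Nauk Ser. Mat.} 84 (2020), no. 5, 169--196.

\bibitem[PS21a]{PS21a}
Yu. Prokhorov and C. Shramov. Automorphism groups of compact complex surfaces. {\em Int. Math. Res. Not.} 2021, no. 14, 10490--10520.

\bibitem[PS21b]{PS21b}
Yu. Prokhorov and C. Shramov. Finite groups of bimeromorphic selfmaps of non-uniruled K\"ahler threefolds. arXiv:2110.05825.

\bibitem[Ric89]{Ric89}
J. Rickard. Derived categories and stable equivalence. {\em J. Pure Appl. Algebra} 61 (1989), 303--317.

\bibitem[Ser09]{Ser09}
J.-P. Serre. A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank 2 over an arbitrary field. {\em Mosc. Math. J.} 9 (2009), no. 1.

\bibitem[Uen75]{Uen75}
K. Ueno. Classification theory of algebraic varieties and compact complex spaces. Lecture Notes in Math. 439, Springer, 1975.

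\bibitem[Zar14]{Zar14}
Yu. Zarhin. Theta groups and products of abelian and rational varieties. {\em Proc. Edinb. Math. Soc.} 57 (2014), 299--304.

\end{thebibliography}
\end{document}
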